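\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathop{\rm Prob}}
\begin{document}

\title{Exact low-energy density of states of Peierls chains with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic density of states, including its prefactor, near the center of the gap of a Peierls chain with spatially correlated Gaussian disorder. The disorder may have any strength, and its correlations may be short-ranged or may decay as a non-integrable power of the distance. In both cases the result is an integral over the length of a soliton-antisoliton pair, multiplied by the square of a single-kink amplitude. For rapidly decaying correlations this gives the exact coefficient of the power law in the pseudogap, which contains the known white-noise result as a special case. For non-integrable correlations the density of states diverges at the center of the gap however weak the disorder is, and its prefactor contains the square of Pickands' constant. No saddle-point approximation is made, and all omitted terms are bounded.
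\end{abstract}

\maketitle

\section{Introduction}

Disorder fills the gap of a Peierls insulator with localized electron states. The states near the center of the gap come from rare, long segments of the chain in which the dimerization has the wrong sign, and their density can be estimated by the optimal fluctuation method~\cite{HL,ZL}. Mostovoy and Knoester identified the optimal fluctuation as a soliton-antisoliton pair~\cite{MKPL} and obtained the prefactor by integrating over nearby disorder realizations~\cite{MK}. Their calculation requires the disorder to be weak and uncorrelated.

Exact results are also largely confined to disorder without memory. The white-noise model was solved by Ovchinnikov and Erikhman~\cite{OE} (see also Ref.~\cite{BCGL}), and there are solutions for telegraph noise~\cite{CDM} and for certain L\'evy noises~\cite{CTT}. For lattice chains with independent hopping amplitudes, the exponent of the pseudogap has been established rigorously~\cite{DS,DSS}, and a related singularity of the Lyapunov exponent was studied in Refs.~\cite{DH,GGG}. Correlated disorder has mostly been considered at zero average dimerization, both numerically~\cite{BK,MM,TSM} and rigorously~\cite{KV}. Rare-region arguments predict that long-range correlations enhance Griffiths singularities~\cite{RI} and change their functional form~\cite{IBV}, but they do not fix the prefactor. To our knowledge, the prefactor for a dimerized chain has not been found for any Gaussian disorder with a nonzero correlation length.

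In this paper we obtain it for correlated Gaussian disorder of arbitrary strength. The result, Eq.~(\ref{main}), is a single formula that covers short-range and long-range correlations. The disorder need not be a Markov process, so neither a Fokker-Planck equation nor an equivalent quantum-mechanical problem is available. Instead, we introduce the positions of the two kinks through an exact identity. We then show that the fluctuations near the two kinks become independent at low energy, although they are not small.

In Sec.~\ref{model} we define the model and recall the white-noise results. The disorder average is calculated in Sec.~\ref{integration}. In Sec.~\ref{explicit} we evaluate the general formula for several kinds of correlations, and in Sec.~\ref{discussion} we discuss its meaning and limits. The probability estimates used in the calculation are derived in two appendices.

\section{The Fluctuating Gap Model with correlated disorder}
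\label{model}

Electrons near the Fermi level of a half-filled chain obey the Dirac equation
\begin{equation}
\left(\sigma_3\frac{v_F}{i}\frac{d}{dx}+\sigma_1\Delta(x)\right)\psi=\varepsilon\psi\;,
\qquad \Delta(x)=\Delta_0+\eta(x)\;.
\label{dirac}
\end{equation}
Here $\Delta_0>0$, and $\eta$ is a Gaussian field with zero mean and correlator
\begin{equation}
\langle\eta(x)\eta(y)\rangle=A_0\delta(x-y)+f(x-y)\;,
\end{equation}
where $A_0\ge0$ and $f$ is even, bounded and continuous. We consider two classes of correlators.

The disorder is called \emph{short-ranged} if
\begin{equation}
A=A_0+2\int_0^\infty\! dx\,f(x)
\end{equation}
converges and is positive. Its dimensionless strength is then $g=A/(v_F\Delta_0)$. The disorder is called \emph{long-ranged} if, at large $x$,
\begin{equation}
f(x)\simeq f_0x^{-\alpha}\;,\qquad f_0>0\;,\quad 0<\alpha\le1\;.
\end{equation}
Throughout the paper, $\simeq$ means that the ratio of the two sides tends to one.

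For white noise ($f=0$) the exact density of states per unit length behaves at small energy as~\cite{OE}
\begin{equation}
\rho_0(\varepsilon)\simeq\frac{2}{gv_F\Gamma^2(1/g)}
\left(\frac{\varepsilon}{2g\Delta_0}\right)^{\frac2g-1}.
\label{white}
\end{equation}
The instanton result of Ref.~\cite{MK}, $(e/\pi gv_F)(e\varepsilon/2\Delta_0)^{2/g-1}$, is the form taken by Eq.~(\ref{white}) for $g\ll1$.

The large parameter of our calculation is
\begin{equation}
u=2\ln\frac{2\Delta_0}{\varepsilon}\;,
\end{equation}
and the correlator is kept fixed as $u\to\infty$. Let $N(\varepsilon)$ be the average number of levels between $0$ and $\varepsilon$ per unit length of an infinite chain. By the density of states we mean
\begin{equation}
\rho(\varepsilon)=\frac{N((1+\gamma)\varepsilon)-N(\varepsilon)}{\gamma\varepsilon}\;,
\qquad \gamma\to0\;,\quad \gamma\ge u^{-n}\;,
\label{rhodef}
\end{equation}
where $n$ is fixed but arbitrarily large. The result will not depend on the choice of the resolution $\gamma(\varepsilon)$.

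We use units in which $v_F=2\Delta_0=1$, and restore $v_F$ and $\Delta_0$ only in the final expressions for $\rho$. The unit of length is thus $\xi_0/2$, where $\xi_0=v_F/\Delta_0$.

\section{Functional integration}
\label{integration}

\subsection{The corresponding integral operator}

The disorder enters through the continuous process
\begin{equation}
X(x)=-2\int_0^x\! dy\,\Delta(y)=Y(x)-x\;.
\end{equation}
The Gaussian process $Y$ has zero mean, stationary increments, and variance
\begin{equation}
s(x)=\langle Y^2(x)\rangle=4A_0|x|+8\int_0^{|x|}\! dy\,(|x|-y)f(y)\;.
\label{s}
\end{equation}
At large $x$ one has $xs'(x)/s(x)\to\beta$, where $\beta=1$ for short-range disorder and $\beta=2-\alpha$ for long-range disorder.

In terms of $\chi_1=\psi_1+i\psi_2$ and $\chi_2=\psi_2+i\psi_1$, Eq.~(\ref{dirac}) reads $\chi_1'+\Delta\chi_1=\varepsilon\chi_2$ and $-\chi_2'+\Delta\chi_2=\varepsilon\chi_1$. Since $N$ does not depend on the boundary conditions, we choose $\chi_1(a)=\chi_2(b)=0$ on a segment $[a,b]$. Then $\chi_1=\varepsilon K\chi_2$ and $\chi_2=\varepsilon K^\dagger\chi_1$, where
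\begin{equation}
(K\chi)(y)=\int_a^y\! dx\,e^{[X(y)-X(x)]/2}\chi(x)\;.
\end{equation}
This form also defines the problem when $A_0>0$. The positive levels $\varepsilon_i$ are the inverse singular values of $K$, so that
\begin{equation}
J(a,b)\equiv\sum_i\varepsilon_i^{-2}=\int_a^b\! dy\int_a^y\! dx\,e^{X(y)-X(x)}\;.
\label{J}
\end{equation}

We call an interval $[x,y]$ a \emph{rise} of height $X(y)-X(x)$. A high rise is a segment of reversed dimerization, bounded by a soliton and an antisoliton. The connection between such segments and low-lying levels is familiar from diffusion in a random force field~\cite{BCGL,LMF} and was also used in Ref.~\cite{KV}.

\subsection{The instanton action}
\label{action}

The height $w$ of a given rise of length $R$ has the probability density
\begin{equation}
P_R(w)=\frac{e^{-S_R(w)}}{\sqrt{2\pi s(R)}}\;,\qquad S_R(w)=\frac{(w+R)^2}{2s(R)}\;.
\end{equation}
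Let $S(w)=\min_RS_R(w)$, write $S=S(u)$, and let $R_*$ be a length at which $S_R(u)$ is minimal. We define
\begin{equation}
\nu=\frac{u+R_*}{s(R_*)}\;,\qquad G(u)=\int_0^\infty\! dR\,P_R(u)\;.
\label{nuG}
\end{equation}
In Appendix~\ref{appA} we show that
\begin{equation}
R_*\simeq\frac{\beta u}{2-\beta}\;,\qquad S\simeq{\rm const}\,\frac{u^2}{s(u)}\;,\qquad
\nu\simeq(2-\beta)\frac Su\;,\qquad S(w)-S\simeq\nu(w-u)\quad(w\simeq u)\;.
\label{scales}
\end{equation}
Thus $\nu\to1/g$ for short-range disorder and $\nu\to0$ for long-range disorder. In both cases $\nu$ is bounded and $S$ grows at least as a power of $u$.

Some more notation is needed. We put $v(x)=\nu^2s(x)$ and introduce a kink width $d$. It equals $1$ in the short-range case and solves $v(d)=2$ in the long-range case. We write $\Lambda=\ln u$, and denote by $L$ the smallest multiple of $d$ exceeding $e^{\Lambda^2}$. A quantity is called \emph{negligible} if it is $O(L^{-k}e^{-S})$ for every $k$, uniformly in the remaining parameters. The letters $c$ and $C$ denote positive constants that may depend on the correlator and on $n$, but not on $u$ or $R$.

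The relevant lengths of the pair form the set
\begin{equation}
{\cal W}=\{R:\ S_R(u)\le S+6\Lambda^3\}\;.
\end{equation}
Uniformly for $R$ within a distance $3d$ of ${\cal W}$,
\begin{equation}
R\simeq R_*\;,\qquad \lambda\equiv\frac{u+R}{s(R)}\simeq\nu\;,\qquad d\,\partial_RS_R(u)\to0\;,
\label{window}
\end{equation}
and consequently
\begin{equation}
G(u)\simeq d\sum_{R\in{\cal W}\cap d\mathbb N}P_R(u)\;,\qquad \ln G(u)=-S+O(\Lambda)\;.
\label{Gsum}
\end{equation}
We shall also use three bounds, in which $w\simeq u$:
\begin{align}
&\Prob\big[\text{$[0,L]$ contains a rise of height $\ge w$}\big]\le L^Ce^{-S(w)}\;,\label{one}\\
&\Prob\big[X(y)-X(x)+(y-x)/u\ge w\ \text{for some}\ x\le0\le y\big]\le u^Ce^{-S(w)}\;,\label{cut}\\
&\Prob\big[\text{$[0,L]$ contains two non-overlapping rises of height $\ge3u/4$}\big]\le e^{-(1+c)S}\;.\label{two}
\end{align}
Equations (\ref{window})--(\ref{two}) are derived in Appendix~\ref{appA} as well.

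\subsection{Cutting the chain}

We first express $N$ through the distribution of $J$. For $|z-u|\le1$ and $\delta=u^{-n-1}$ we show that
\begin{equation}
\Prob[\ln J(0,L)>z+\delta]-u^Ce^{-S}\le L\,N(e^{-z/2})\le\Prob[\ln J(0,L)>z-\delta]+u^Ce^{-S}\;.
\label{sandwich}
\end{equation}

Suppose that a segment starting at $x_0$ is cut at the points $x_1<x_2<\dots$. Then $K$ is the direct sum of the operators of the pieces, plus $\sum_jK_j$. Here $K_j$ is the part of the kernel with $x_{j-1}\le x<x_j<y$, and it has rank one. A perturbation of rank $k$ changes the number of singular values above any threshold by at most $k$. Any perturbation shifts each singular value by at most its norm.

We cut a long chain at $x_j=jL$. A cut is called bad if the event in Eq.~(\ref{cut}), centered at $x_j$, occurs with $w=u-(2n+6)\Lambda$. By Eq.~(\ref{scales}) its probability is at most $u^Ce^{-S}$, so the bad cuts give the error term in Eq.~(\ref{sandwich}). The remaining kernels $K_j$ have disjoint supports, and their sum is bounded by $e^{w/2}e^{-(y-x)/2u}$. Its norm is therefore at most $2ue^{w/2}=2u^{-n-2}e^{u/2}$. Removing it shifts the threshold $z$ by only $o(\delta)$.

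Next we consider one piece, $[0,L]$. Moving from left to right, we make a further cut each time a rise of height $3u/4$ has been completed since the previous cut. Let $k$ be the number of these cuts. Then $K$ is an operator of rank at most $k$, plus an operator whose squared Hilbert-Schmidt norm is at most $L^2e^{3u/4}$. With the levels in increasing order, this implies
\begin{equation}
\sum_{i>k}\varepsilon_i^{-2}\le L^2e^{3u/4}\;.
\end{equation}
Hence at most $k$ levels have $\varepsilon_i^{-2}$ of order $e^u$ or larger. If $k\le1$, then also $\varepsilon_1^{-2}=J(0,L)+o(\delta e^u)$.

It remains to show that the average of $k$ over the event $k\ge2$ is negligible. Let $H_i$ be the H\"older constant of order $1/3$ of $X$ on $[i,i+1]$. All its moments are finite by Kolmogorov's criterion, because $s(x)\le Cx$ for $x\le1$. A rise of height greater than one inside this interval is longer than $H_i^{-3}$, so $k\le L+\sum_{0\le i\le L}H_i^3$. H\"older's inequality now bounds the average in question by $C_pL\,\Prob[k\ge2]^{1-1/p}$. For large $p$ this is negligible by Eq.~(\ref{two}), which proves Eq.~(\ref{sandwich}).

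\subsection{Collective coordinates}

Let $\varphi(z)$ take values in $[0,1]$, have slope at most $1/\delta$, and vanish unless $|z-u|\le3\gamma$. We put $\Phi(a,b)=\varphi(\ln J(a,b))$ for $a<b$ and $\Phi(a,b)=0$ otherwise, and define
\begin{equation}
D(a,b)=\Phi(a,b)-\Phi(a+d,b)-\Phi(a,b-d)+\Phi(a+d,b-d)\;.
\end{equation}
The sum of $D(a,b)$ over all multiples of $d$ with $0\le a<b\le L$ telescopes to $\Phi(0,L)$. Translation invariance then gives the exact relation
\begin{equation}
\frac{\langle\Phi(0,L)\rangle}{L}=\frac1d\sum_{R=d,2d,\dots,L}\left(1-\frac{R-d}{L}\right)\langle D(0,R)\rangle\;.
\label{telescope}
\end{equation}

The points $a$ and $b$ play the role of the positions of the two kinks. To make this precise, put $\mu=\Lambda^3/\nu$. Let ${\cal E}$ be the event that some rise $[x,y]$ with $x\in[0,d]$ and $y\in[R-d,R]$ has a height within $3\mu$ of $u$. We claim that the average of $|D(0,R)|$ outside ${\cal E}$ is negligible.

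By Eqs.~(\ref{scales}), (\ref{one}) and (\ref{two}), we may assume that no rise in $[0,L]$ is higher than $u+\mu$, and that any two rises higher than $3u/4$ overlap. Suppose first that no rise in $[0,R]$ starting in $[0,d]$ is higher than $u-\mu$. Removing $[0,d]$ then changes $J$ by at most $L^2e^{u-\mu}$, so $|D|\le CL^2e^{-\mu}/\delta$. Moreover, $D\ne0$ requires a rise higher than $u-1-2\ln L$, which has probability at most $L^Ce^{-S}$. Since $\mu\ge c\Lambda^3$, the product of these two bounds is negligible. The same argument applies to the right end.

In the remaining case there are two overlapping rises $[x_1,y_1]$ and $[x_2,y_2]$, both higher than $u-\mu$, with $x_1\le d$ and $y_2\ge R-d$. The height of $[x_1,y_2]$ is the sum of their heights minus the height of $[x_2,y_1]$. It lies between $u-3\mu$ and $u+\mu$, so ${\cal E}$ occurs. This proves the claim.

For $R\notin{\cal W}$ the probability of ${\cal E}$ is itself negligible (Appendix~\ref{appA}). The sum in Eq.~(\ref{telescope}) can therefore be restricted to $R\in{\cal W}$.

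\subsection{Integration over the fluctuations}
\label{fluct}

For $R\in{\cal W}$ we separate the height $w=X(R)$ from the other variables by writing
\begin{equation}
X(x)=X_u(x)+(w-u)h(x)\;,\qquad
h(x)=\frac{\langle Y(x)Y(R)\rangle}{s(R)}=\frac{s(x)+s(R)-s(R-x)}{2s(R)}\;.
\end{equation}
The Gaussian process $X_u$ is independent of $w$. Viewed from the two ends of the rise, it defines two processes with the same distribution,
\begin{equation}
Z_+(x)=-\nu X_u(x)\;,\qquad Z_-(x)=\nu\,[X_u(R-x)-u]\;.
\end{equation}
Because $h(R-x)=1-h(x)$,
\begin{equation}
X(y)-X(x)=w+\frac{Z_+(x)+Z_-(R-y)}{\nu}-(w-u)\,[h(x)+h(R-y)]\;.
\label{split}
\end{equation}
The Schwarz inequality gives $h^2(x)\le s(x)/s(R)$. By Eq.~(\ref{potter}), $h$ is therefore bounded on $[0,R]$, and the maximum $h_*$ of $|h|$ on $[0,R/\Lambda]$ tends to zero.

We measure the size of the fluctuations by
\begin{equation}
\Theta=\max_\pm\max_{0\le x\le R}\,[Z_\pm(x)+c_1v(x)]\;,\qquad
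\Omega=\max_\pm\max_{0\le x\le2d}|Z_\pm(x)|\;.
\end{equation}
In Appendix~\ref{appB} we show that, for a suitable $c_1>0$ and all $t\ge0$,
\begin{equation}
\Prob[\Theta>t]\le Ce^{-ct}\;,\qquad \Prob[\Omega>t]\le Ce^{-ct^2}\;.
\label{tails}
\end{equation}
Let ${\cal G}$ be the event that both $\Theta$ and $\Omega$ are at most $\Lambda^4$. It depends only on $X_u$.

On ${\cal E}$, Eq.~(\ref{split}) gives $\nu|w-u|\le6\Lambda^3+4\Omega$. We also have the Gaussian bound $\Prob[w\ge u-\omega]\le e^{-S+\lambda\omega}$. For given $X_u$, the probability of ${\cal E}$ is thus at most $e^{-S+C(\Lambda^3+\Omega)}$. By Eq.~(\ref{tails}) and the Schwarz inequality, the part of ${\cal E}$ outside ${\cal G}$ has negligible probability. We may therefore average $D(0,R)$ over the set on which ${\cal G}$ holds and $\nu|w-u|\le\Lambda^5$. This set has probability at most $e^{-S+C\Lambda^5}$.

On this set the integral (\ref{J}) factorizes. Indeed, $v(x)\ge cS/\Lambda^2$ for $R/\Lambda\le x\le R$, by Eq.~(\ref{potter}). If $x$ or $R-y$ exceeds $R/\Lambda$, the exponent (\ref{split}) is then below $u-cu/\Lambda^2$. For $i,j=0,1$ we obtain
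\begin{equation}
J(id,R-jd)=e^wI_i^+(w)I_j^-(w)+O\big(e^{u-cu/\Lambda^2}\big)\;,\qquad
I_i^\pm(w)=\int_{id}^{R/\Lambda}\! dx\,e^{Z_\pm(x)/\nu-(w-u)h(x)}\;.
\end{equation}
The remainder makes a negligible contribution to $\langle D\rangle$.

Consider now $F_{ij}(w)=w+\ln[I_i^+(w)I_j^-(w)]$. The first two derivatives of $\ln I_i^\pm$ are minus the mean and the variance of $h$, with the integrand as weight. Hence
\begin{equation}
|F_{ij}'-1|\le2h_*\;,\qquad |F_{ij}''|\le2h_*^2\;.
\label{Fder}
\end{equation}
The equation $F_{ij}(w)=z$ thus has a unique root $w_{ij}$, and
\begin{equation}
\omega_{ij}\equiv u-w_{ij}=[1+O(h_*)]\,\big(\ln[I_i^+(u)I_j^-(u)]+u-z\big)\;.
\label{omega}
\end{equation}
On ${\cal G}$ this gives $\nu|\omega_{ij}|\le C\Lambda^4$ whenever $\varphi(z)\ne0$, so the restriction on $w$ can be dropped. Changing the integration variable from $w$ to $z$ in each of the four terms of $D$, we find, up to negligible terms,
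\begin{equation}
\langle D(0,R)\rangle=P_R(u)\int\! dz\,\varphi(z)\,\langle\Psi\,1_{\cal G}\rangle\;,
\label{Dav}
\end{equation}
where
\begin{equation}
\Psi=\sum_{i,j=0}^1(-1)^{i+j}\Psi_{ij}\;,\qquad
\Psi_{ij}=\frac{P_R(w_{ij})}{P_R(u)F_{ij}'(w_{ij})}
=\frac{e^{\lambda\omega_{ij}-\omega_{ij}^2/2s(R)}}{F_{ij}'(w_{ij})}\;.
\end{equation}

We now take the limit along an arbitrary sequence with $u\to\infty$, $R\in{\cal W}$ and $z-u\to0$. As shown in Appendix~\ref{appB}, the processes $Z_\pm(\tau d)$ tend to two \emph{independent} copies of a Gaussian process $Z(\tau)$. The process $Z+v_\infty/2$ has zero mean, stationary increments, and variance $v_\infty(\tau)=\lim v(\tau d)$. At the same time $[I_i^\pm(u)]^\nu$ tend in distribution to $Q_i^\pm$, where
\begin{equation}
\begin{array}{lll}
v_\infty(\tau)=s(\tau)/g^2\;,\quad & Q_i=\left(\int_i^\infty d\tau\,e^{gZ(\tau)}\right)^{1/g}\quad & \text{(short range)}\;,\\[4pt]
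v_\infty(\tau)=2\tau^\beta\;, & Q_i=\sup_{\tau\ge i}e^{Z(\tau)} & \text{(long range)}\;.
\end{array}
\label{Q}
\end{equation}
Since $\lambda\simeq\nu$ and $v(R)\to\infty$, Eq.~(\ref{omega}) shows that $\Psi$ tends in distribution to $(Q_0^+-Q_1^+)(Q_0^--Q_1^-)$. In Appendix~\ref{appB} we also bound a moment of $|\Psi|1_{\cal G}$ of order greater than one. The averages therefore converge, uniformly in $R$ and $z$:
\begin{equation}
\langle\Psi\,1_{\cal G}\rangle\to{\cal H}^2\;,\qquad {\cal H}=\langle Q_0-Q_1\rangle\;.
\label{H}
\end{equation}

\subsection{The kink amplitude}

To calculate ${\cal H}$ we use a shift property known from the theory of Gaussian extremes~\cite{DY}. Let $Z_0(x)=\nu Y(x)-v(x)/2$. The weight $e^{Z_0(x)}$ has unit average. Including it in the measure adds $[v(x+y)-v(x)-v(y)]/2$ to the mean of $Z_0(x+y)-Z_0(x)$ and leaves the covariance unchanged. Under this weight the increment, as a function of $y$, is therefore distributed as $Z_0(y)$.

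For $Q(x)=[\int_x^\infty dy\,e^{Z_0(y)/\nu}]^\nu$ we have
\begin{equation}
-\frac{dQ}{dx}=\nu\,e^{Z_0(x)}\left[\int_0^\infty\! dy\,e^{[Z_0(x+y)-Z_0(x)]/\nu}\right]^{\nu-1}.
\end{equation}
By the shift property the average of the right-hand side does not depend on $x$. Thus $\langle Q(0)-Q(d)\rangle=\nu dM_\nu$, where
\begin{equation}
M_\nu=\left\langle\left[\int_0^\infty\! dx\,e^{Y(x)-\nu s(x)/2}\right]^{\nu-1}\right\rangle
\label{M}
\end{equation}
is the kink amplitude. The process $Z_0(\tau d)$ has the same limit $Z(\tau)$, and the averages again converge (Appendix~\ref{appB}). Hence
\begin{equation}
\nu dM_\nu\to{\cal H}\;.
\label{HM}
\end{equation}

For short-range disorder, the same identity at $\nu=1/g$ gives ${\cal H}=M_{1/g}/g>0$. For long-range disorder, put $E(T)=\langle\sup_{[0,T]}e^Z\rangle$. The shift property of $Z$ gives
\begin{equation}
E(T)-E(T-1)=\Big\langle\sup_{[0,T]}e^Z-\sup_{[1,T]}e^Z\Big\rangle\to{\cal H}
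\end{equation}
by dominated convergence. So ${\cal H}=\lim_{T\to\infty}E(T)/T$. This is the definition of Pickands' constant ${\cal H}_\beta$, which is finite and positive~\cite{Pickands}.

Equations (\ref{Gsum}), (\ref{telescope}), (\ref{Dav}), (\ref{H}) and (\ref{HM}) give, up to negligible terms,
\begin{equation}
\frac{\langle\varphi(\ln J(0,L))\rangle}{L}=[1+o(1)]\,\nu^2M_\nu^2\,G(u)\int\! dz\,\varphi(z)\;.
\end{equation}
By Eq.~(\ref{sandwich}), the numerator of Eq.~(\ref{rhodef}) lies between two such averages, taken with trapezoidal functions $\varphi$ of area $2\ln(1+\gamma)+O(\delta)\simeq2\gamma$. The additional error is $u^Ce^{-S}/L$. It can be dropped, because the main term exceeds $u^{-C}e^{-S}$ and $L$ grows faster than any power of $u$.

We have obtained our main result. For every short-range or long-range correlator of Sec.~\ref{model}, and for any disorder strength, the density of states (\ref{rhodef}) behaves at $\varepsilon\to0$ as
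\begin{equation}
\rho(\varepsilon)\simeq\frac{4\Delta_0}{v_F\varepsilon}\,\nu^2M_\nu^2
\int_0^\infty\!\frac{dR}{\sqrt{2\pi s(R)}}\exp\left(-\frac{(u+R)^2}{2s(R)}\right),
\qquad u=2\ln\frac{2\Delta_0}{\varepsilon}\;,
\label{main}
\end{equation}
with $s$, $\nu$ and $M_\nu$ given by Eqs.~(\ref{s}), (\ref{nuG}) and (\ref{M}).

\section{Explicit form of the density of states}
\label{explicit}

\subsection{Short-range correlations}

In this case $\nu M_\nu\to M_{1/g}/g$, and
\begin{equation}
s(R)=2gR-4B(R)\;,\qquad B(R)=2\int_0^\infty\! dx\,\min(x,R)f(x)\;.
\end{equation}
The action becomes
\begin{equation}
S_R(u)=\left[\frac ug+\frac{(R-u)^2}{4gR}\right]\left[1-\frac{2B(R)}{gR}\right]^{-1}.
\label{SRshort}
\end{equation}
Suppose that $B(R)$ converges at large $R$, or that $f(x)=O(x^{-2})$. Then $B(u)=O(\Lambda)$, and $B(R)-B(u)\to0$ for $R\simeq u$. The set ${\cal W}$ contains the interval $|R-u|\le\Lambda\sqrt u$ and lies inside $|R-u|\le\Lambda^2\sqrt u$. On it, $S_R(u)=u/g+2B(u)/g^2+(R-u)^2/4gu+o(1)$. The Gaussian integral over $R$ gives
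\begin{equation}
\rho(\varepsilon)\simeq\frac{2M_{1/g}^2}{g^2v_F}\,e^{-2B(u)/g^2}
\left(\frac{\varepsilon}{2\Delta_0}\right)^{\frac2g-1}.
\label{short}
\end{equation}
For rapidly decaying correlations $B(u)$ can be replaced by its limit, which in the original units is $B=v_F^{-2}\int_{-\infty}^\infty dx\,|x|f(x)$. The exponent is then that of white noise, while the coefficient depends on the shape of the correlator.

For white noise, $B=0$. Dufresne's identity~\cite{Dufresne} states that the integral in Eq.~(\ref{M}) at $\nu=1/g$ is distributed as $1/(g\kappa)$, where $\kappa$ has the density $\kappa^{1/g-1}e^{-\kappa}/\Gamma(1/g)$. Hence $M_{1/g}=g^{1-1/g}/\Gamma(1/g)$, and Eq.~(\ref{short}) reproduces Eq.~(\ref{white}) for all $g$.

When $1/g$ is an integer $k$, the Gaussian average in Eq.~(\ref{M}) can be performed for any correlator:
\begin{equation}
M_k=\int_0^\infty\! dx_1\cdots dx_{k-1}\,
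\exp\Big(-\frac12\sum_{0\le i<j\le k-1}s(x_i-x_j)\Big)\;,\qquad x_0=0\;.
\label{Mk}
\end{equation}
In particular $M_1=1$, so that at $g=1$ and finite $B$,
\begin{equation}
\rho(\varepsilon)\simeq e^{-2B}\frac{\varepsilon}{v_F\Delta_0}\;.
\end{equation}

As an example, take $A_0=0$ and $f(x)=(A/2\xi)e^{-|x|/\xi}$, and put $t=\xi/\xi_0$. In our units $s(x)=2g[x-2t(1-e^{-x/2t})]$ for $x>0$, and $B=gt$. Equations (\ref{short}) and (\ref{Mk}) give
\begin{equation}
\frac{\rho}{\rho_0}\to e^{-2t}\quad(g=1)\;,\qquad
\frac{\rho}{\rho_0}\to\left[t^{1-t}e^{-t}\int_0^t\! dy\,y^{t-1}e^{-y}\right]^2\quad(g=\tfrac12)\;.
\end{equation}

For large $t$ the coefficient can be found at any $g$. In the variable $\tau=2x\sqrt{f(0)}$, the process $Y$ tends to $\tau\kappa$, where $\kappa$ is now a standard normal variable. Since $c\min(\tau,\tau^2)\le s\le\tau^2$, the moment estimates of Appendix~\ref{appB} hold uniformly in $t\ge1$, and the limit can be taken inside Eq.~(\ref{M}). The integral over $\tau$ becomes $\sqrt{2\pi/\nu}\,e^{\kappa^2/2\nu}$ times the normal distribution function at $\kappa/\sqrt\nu$. The average of its $(\nu-1)$-th power is the integral of a total derivative and equals $(2\pi)^{(\nu-1)/2}\nu^{-\nu/2}$. With $f(0)=g/8t$ this gives $M_{1/g}^2\simeq g(4\pi t)^{1/g-1}$. Taking first $\varepsilon\to0$ and then $\xi/\xi_0\to\infty$, we find
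\begin{equation}
\rho(\varepsilon)\simeq\frac{2}{gv_F}\left(\frac{4\pi\xi}{\xi_0}\right)^{\frac1g-1}
e^{-\frac{2\xi}{g\xi_0}}\left(\frac{\varepsilon}{2\Delta_0}\right)^{\frac2g-1}.
\label{smooth}
\end{equation}

Integrability of the correlator does not guarantee a pure power law. If $f(x)\simeq f_0x^{-2}$, the factor $e^{-2B(u)/g^2}$ in Eq.~(\ref{short}) is $u^{-4f_0/g^2+o(1)}$. If $f(x)\simeq f_0x^{-\alpha}$ with $1<\alpha<2$, we evaluate Eq.~(\ref{SRshort}) at $R=u$ and at $R=R_*\simeq u$. This bounds $S$ from both sides and gives $S-u/g\simeq2B(u)/g^2$. By Eq.~(\ref{Gsum}),
\begin{equation}
\ln\frac{\rho}{\rho_0}\simeq-\frac{4f_0\,u^{2-\alpha}}{g^2(\alpha-1)(2-\alpha)}\;.
\end{equation}

\subsection{Long-range correlations}

Now $\nu M_\nu\simeq{\cal H}_\beta/d$ with $\beta=2-\alpha$. For $R\simeq R_*$ we have $R^2s''/s\to\beta(\beta-1)$, which gives $\partial_R^2S_R(u)\simeq\alpha\beta S/2R_*^2$. Also $s(R)\simeq2R_*^2/\beta^2S$. Laplace's method yields $G\simeq\sqrt{\beta/\alpha}\,e^{-S}$, and therefore
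\begin{equation}
\rho(\varepsilon)\simeq\frac{4\Delta_0}{v_F\varepsilon}\sqrt{\frac{2-\alpha}{\alpha}}\;
\frac{{\cal H}_{2-\alpha}^2}{d^2}\;e^{-S(u)}\;.
\label{long}
\end{equation}
For $\alpha<1$ the parameters are
\begin{equation}
S(u)\simeq\frac{(1-\alpha)\,u^\alpha}{4f_0\,\alpha^\alpha(2-\alpha)^{1-\alpha}}\;,\qquad
\nu\simeq\frac{\alpha S}{u}\;,\qquad
\frac1d\simeq\left[\frac{4f_0\nu^2}{(1-\alpha)(2-\alpha)}\right]^{\frac1{2-\alpha}}.
\end{equation}
For $\alpha=1$ one has ${\cal H}_1=1$ and $S(u)\simeq u/(4f_0\ln u)$. To retain the prefactor, the exponent in Eq.~(\ref{long}) must be taken as the exact minimum of $S_R(u)$.

Since $S=o(u)$, the density of states diverges as $\varepsilon^{-1+o(1)}$ for every $f_0>0$. This functional form is the one expected from the rare-region argument of Ref.~\cite{IBV}. Equation (\ref{long}) establishes it for the Peierls chain and fixes all the constants.

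\section{Discussion}
\label{discussion}

We have calculated the low-energy density of states of the Fluctuating Gap Model without assuming that the disorder is weak or uncorrelated. As in the instanton calculation~\cite{MK}, a single soliton-antisoliton pair determines the result. By Eq.~(\ref{two}), this remains true at strong disorder and for long-range correlations. What changes is the treatment of the kinks. Their fluctuations are summed exactly in the amplitude $M_\nu$, whose square replaces the one-loop determinant.

Correlations affect the pseudogap in three ways, depending on their decay $x^{-\alpha}$. For $\alpha>2$ they change only the coefficient of the power law, although Eq.~(\ref{smooth}) shows that the change can be exponentially large. For $1<\alpha\le2$ the exponent survives, but there is no finite nonzero coefficient. For $\alpha\le1$ the pseudogap gives way to a divergence at the lowest energies.

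Two features of Eq.~(\ref{main}) have precedents in probability theory. For independent disorder, the square of the Kesten-Goldie constant, which is an analogue of $M_\nu$~\cite{Goldie}, governs the trapping times of a biased random walk~\cite{ESZ}. The square of Pickands' constant appears in the probability of a high rise of a Gaussian process with drift~\cite{Piterbarg,DL}. The height of a rise alone does not determine the energy of a level to the accuracy needed here, which is why we worked with the double integral (\ref{J}).

The result has some limitations. It holds for $\varepsilon\to0$ at a fixed correlator, and we have not estimated the rate of convergence. It describes the density of states at the resolution (\ref{rhodef}), which may be any inverse power of $\ln(1/\varepsilon)$, and does not establish that $N(\varepsilon)$ is differentiable. Non-Gaussian disorder and correlators with $A=0$ are not covered.

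\appendix

\section{The action and the probabilities of high rises}
\label{appA}

The function $s$ is regularly varying with index $\beta$, that is, $s(tx)/s(x)\to t^\beta$ locally uniformly in $t>0$ as $x\to\infty$. It is positive for $x>0$, since otherwise $Y$ would be periodic and $s$ bounded. We fix $q$ with $\beta<q<2$. Potter's bounds~\cite{BGT}, together with $s(x)\le Cx$ for $x\le1$, give for all $x\ge1$
\begin{equation}
ct^{1/2}\le\frac{s(tx)}{s(x)}\le Ct^q\quad(t\ge1)\;,\qquad
\frac{s(tx)}{s(x)}\le Ct^{1/2}\quad(t\le1)\;.
\label{potter}
\end{equation}

For $R=tu$ we have $S_R(u)s(u)/u^2\to(1+t)^2/2t^\beta$. The limit has a unique minimum, at $t=\beta/(2-\beta)$, and Eq.~(\ref{potter}) excludes very small and very large $t$. This proves the first two relations in Eq.~(\ref{scales}). It also shows that $S_R(u)\simeq S$ implies $R\simeq R_*$, and hence $\lambda\simeq\nu$. The third relation follows from $\nu=2S/(u+R_*)$. The fourth holds because $S(w)-S(u)$ lies between the values of $S_R(w)-S_R(u)$ at the two minimizing lengths.

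Next we consider $\partial_RS_R(u)=\lambda[1-\lambda s'(R)/2]$. In the short-range case it tends to zero, because $\lambda\to1/g$ and $s'\to2g$. In the long-range case $v(u)$ is of order $S$ and $v(d)=2$, so Eq.~(\ref{potter}) gives $d\le CuS^{-1/q}$. Since $|s''(R)|\le Cs(R)/R^2$, we have $|\partial_R^2S_R|\le CS/u^2$ for $R/R_*\in[1/2,2]$. Taylor's formula and the inequality $S_R\ge S$ then imply $(\partial_RS_R)^2\le C(S_R-S)S/u^2$ for $R\simeq R_*$. Within $3d$ of ${\cal W}$ we obtain
\begin{equation}
|\partial_RS_R(u)|\le\Lambda^2\sqrt S/u\;.
\label{slope}
\end{equation}
Multiplied by $d$, this is $O(\Lambda^2S^{1/2-1/q})$, which completes the proof of Eq.~(\ref{window}).

It follows that near ${\cal W}$ the density $P_R(u)$ is asymptotically constant over a distance $d$. For all $R$ one has $P_R(u)\le\sqrt{S_R}\,e^{-S_R}$, and $S_R\ge cR^{2-q}$ for $R\ge1$. The lengths with $S_R>S+5\Lambda^3$ thus contribute negligibly to $G$, and Eq.~(\ref{Gsum}) follows.

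For the probability estimates we use a standard consequence of Dudley's entropy bound and Borell's inequality~\cite{AT}. If $U$ is a continuous Gaussian process on $[0,1]$ with zero mean and $\langle[U(\tau)-U(\tau')]^2\rangle\le\sigma^2|\tau-\tau'|^{1/2}$, then
\begin{equation}
\Prob\big[\max_\tau|U(\tau)-U(0)|>t\big]\le Ce^{-ct^2/\sigma^2}
\label{gauss}
\end{equation}
with absolute constants. We introduce a grid of spacing $u^{-2}$. By Eq.~(\ref{gauss}), $X$ varies by more than one in a given cell with probability at most $Ce^{-cu^2}$. This is negligible even when summed over all cells in $[-L,L]$. The ends of a rise can therefore be rounded down to the grid, with a loss of at most $2$ in height. A given grid rise has height at least $w-2$ with probability at most $e^{-S(w-2)}\le Ce^{-S(w)}$. Summing over the ends gives Eq.~(\ref{one}).

The same argument shows that the event ${\cal E}$ has negligible probability unless $S_{R'}(u-3\mu-2)\le S+\Lambda^3$ for some $R'$ within $3d$ of $R$. In that case $R'\simeq R_*$ and $S_{R'}(u)\le S+5\Lambda^3$. Equation (\ref{window}) then gives $R\in{\cal W}$.

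To prove Eq.~(\ref{cut}), we use the grid for $y-x\le u^k$, where $k=3/(2-q)$. The extra term $(y-x)/u$ multiplies the exponent by a factor no smaller than $(1-1/u)^2$, which changes it by $O(1)$. For larger separations we use unit cells. By Eq.~(\ref{gauss}), a pair of such cells at distance $r$ contributes at most $Ce^{-cr^{2-q}}$. There are $O(r)$ such pairs enclosing the origin, so the total is below $e^{-u^2}$.

Finally we prove Eq.~(\ref{two}). Take two non-overlapping grid rises of lengths $R_1$ and $R_2$, separated by a gap $r$, and put $R=R_1+R_2$. The sum of their heights has mean $-R$ and variance
\begin{equation}
V=s(R_1)+s(R_2)+\int_0^{R_1}\! dx\,[s'(r+R_2+x)-s'(r+x)]\;.
\end{equation}
It reaches $3u/2-4$ with probability at most $\exp[-(3u/2-4+R)^2/2V]$. If $R/u$ is sufficiently small or sufficiently large, the bound $V\le2s(R_1)+2s(R_2)$ and Eq.~(\ref{potter}) make this smaller than $e^{-2S}$.

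For the remaining $R$ we have $V\le s(R)+o(s(u))$, uniformly in $r$. In the short-range case this holds because $s'$ is bounded and converges. In the long-range case the integral equals $8\int_0^{R_1}dx\int_0^{R_2}dy\,f(r+x+y)$. We bound $f$ by the non-increasing function $\bar f(x)=\sup_{y\ge x}|f(y)|$ and set $r=0$. Since $\bar f-f$ is bounded and is $o(x^{-\alpha})$, returning from $\bar f$ to $f$ costs $o(u^{2-\alpha})$. At $r=0$ one has $V=s(R)$, which proves the bound.

The exponent is therefore at least $[1-o(1)]S(3u/2)\simeq(3/2)^{2-\beta}S$. There are only $O(u^8L^4)=e^{o(S)}$ choices of the four ends, and Eq.~(\ref{two}) follows.

\section{Fluctuations near the kinks}
\label{appB}

In this appendix $R\in{\cal W}$. The mean of $X_u$ is
\begin{equation}
m(x)=(u+R)h(x)-x=\frac\lambda2s(x)+m_1(x)\;,\qquad
m_1(x)=\frac\lambda2[s(R)-s(R-x)]-x\;.
\end{equation}
We first show that, for some $c_1>0$ and any fixed $T$,
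\begin{equation}
\nu m(x)\ge2c_1v(x)-C\quad(0\le x\le R)\;,\qquad
\max_{0\le x\le Td}|\nu m(x)-v(x)/2|\to0\;.
\label{mean}
\end{equation}

Uniformly in $t\in[0,1]$, the ratio $m(tR)/R$ tends to $[t^\beta+1-(1-t)^\beta]/\beta-t$. The derivative of this function, $t^{\beta-1}+(1-t)^{\beta-1}-1$, is positive on $(0,1)$. For $x\ge t_0R$ with any fixed $t_0>0$, we thus have $\nu m\ge cS\ge cv$. It remains to consider $x\le t_0R$ with small $t_0$.

In the short-range case $m_1(x)=o(1)\,x$ uniformly for $x\le R/2$, while $v(x)\ge cx-C$. This gives Eq.~(\ref{mean}). In the long-range case, Taylor's formula and Eq.~(\ref{slope}) give
\begin{equation}
\nu|m_1(x)|\le C(\Lambda^2\zeta+\zeta^2)\;,\qquad \zeta=x\sqrt S/u\;.
\end{equation}
For $x\le1$ the right-hand side tends to zero. For $x\ge1$, Eq.~(\ref{potter}) gives $\zeta\le C\sqrt S\,(v/S)^{1/q}$. Hence $\Lambda^2\zeta=o(1+v)$ and $\zeta^2\le Cv\,(v/S)^{2/q-1}$. The last expression is a small fraction of $v$ when $t_0$ is small, and tends to zero for $x\le Td$. Equation (\ref{mean}) follows.

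The fluctuating part of $Z_+$ is $U(x)=-\nu[Y(x)-h(x)Y(R)]$. Conditioning does not increase Gaussian variances, so $\langle[U(x)-U(y)]^2\rangle\le v(x-y)$. By Eq.~(\ref{potter}), the bound (\ref{gauss}) applies with $\sigma\le C$ on each cell $[kd,(k+1)d]$. On this cell Eq.~(\ref{mean}) gives $Z_++c_1v\le U-cv(kd)+C$. Moreover, $\langle U^2(kd)\rangle\le v(kd)$ and $v(kd)\ge c\sqrt k$. Therefore
\begin{equation}
\Prob\Big[\max_{\text{cell }k}(Z_\pm+c_1v)>t\Big]\le Ce^{-c(t+\sqrt k)}\qquad(t\ge0)\;.
\label{cell}
\end{equation}
Summation over $k$ gives the first bound in Eq.~(\ref{tails}). The second follows from Eqs.~(\ref{gauss}) and (\ref{mean}).

We turn to the limit of $Z_\pm$, with $x,x'\le Td$. The term $\nu h(x)Y(R)$ has the standard deviation $\nu|m(x)+x|/\sqrt{2S_R(u)}$. It tends to zero, because $\nu m$ is bounded and $d\sqrt S/u\to0$. The covariance between the two ends is
\begin{equation}
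\nu^2\langle Y(x)[Y(R)-Y(R-x')]\rangle=\frac{\nu^2}{2}\int_0^x\! dy\,[s'(R-y)-s'(R-x'-y)]\;.
\label{cross}
\end{equation}
It is $o(1)\,x$ in the short-range case and $O(Sd^2/u^2)$ in the long-range case, so it also tends to zero. Thus the means and covariances of $Z_\pm(\tau d)$ tend to those of two independent copies of $Z$. The bound on the increments gives tightness, and hence convergence in distribution in the uniform norm on $[0,T]$.

By Eq.~(\ref{cell}), $Z_\pm(\tau d)\le-c\sqrt\tau$ for all $T\le\tau\le R/d$, with a probability that tends to one as $T\to\infty$, uniformly in $u$. The region $\tau>T$ can therefore be discarded in $[I_i^\pm(u)]^\nu$. In the long-range case $d\le C\nu^{-2}$, so $d^\nu\to1$, and the $L^{1/\nu}$ norm on $[i,T]$ tends to the maximum. This proves the convergence to the variables (\ref{Q}).

It remains to bound a moment of $\Psi$ on ${\cal G}$. The separate terms $\Psi_{ij}$ need not have bounded averages, so we use their cancellation. Put $r_\pm(w)=1-I_1^\pm(w)/I_0^\pm(w)$. Then
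\begin{equation}
|\Psi_{0j}-\Psi_{1j}|\le Cr_+(w_{0j})\,\Psi_{0j}\;.
\label{cancel}
\end{equation}
To see this, note that $w_{1j}\ge w_{0j}$ and that both roots are $u+o(u)$. In this range $P_R$ decreases and has a bounded logarithmic derivative. For $r_+>1/2$ this already gives Eq.~(\ref{cancel}). For $r_+\le1/2$ we have, at the point $w_{0j}$, $0\le F_{0j}-F_{1j}\le2r_+$ and $|F_{0j}'-F_{1j}'|\le2h_*r_+$. By Eq.~(\ref{Fder}), $w_{1j}-w_{0j}\le4r_+$, and both factors in $\Psi_{ij}$ change by a relative amount $O(r_+)$. The analogous bound holds at the other end.

Let $\theta=\min(1,4\nu)$ and $\Pi=\max[1,I_0^+(u)I_0^-(u)]$. From the definitions,
\begin{equation}
r_\pm(w)\le r_\pm(w)^\theta\le r_\pm(u)^\theta e^{2\theta h_*|w-u|}\;,\qquad
r_+(u)r_-(u)\le\frac{d^2e^{2\Omega/\nu}}{\Pi}\;.
\end{equation}
We also have $\Psi_{ij}\le Ce^{\lambda\omega_{ij}}$ and $\theta h_*=o(\nu)$. Equations (\ref{omega}) and (\ref{cancel}) then give $|\Psi|\le Cr_\pm(u)^\theta\,\Pi^{\nu[1+o(1)]}$ for either sign. The geometric mean of these two bounds is
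\begin{equation}
|\Psi|\le Ce^{4\Omega}\,\Pi^{\nu[1+o(1)]-\theta/2}\;.
\label{dom}
\end{equation}
All moments of $e^{\Omega}$ are bounded. In the long-range case the exponent of $\Pi$ is negative, and the proof is complete.

In the short-range case the exponent stays below $1/g$ by a fixed amount. By H\"older's inequality it is then enough to bound $\langle\Pi^p\rangle$ for every $0<p<1/g$. Consider $\Xi=[Z_+(x)+Z_-(x')]/\nu$ with $x,x'\le R/\Lambda$, and fix a small $\epsilon>0$. The mean of $\Xi$ is $-m(x)-m(x')\le-(1-\epsilon)(x+x')+C$. By Eq.~(\ref{cross}), which remains $o(1)\,x$ in this range, its variance is at most $2(g+\epsilon)(x+x')+C$. Hence
\begin{equation}
\langle e^{p\Xi}\rangle\le Ce^{-p[1-\epsilon-p(g+\epsilon)](x+x')}\;,
\end{equation}
which decays exponentially. The same is true for a slightly larger $p$. Since $m'$ is bounded, Eq.~(\ref{gauss}) and H\"older's inequality give exponential decay also for the average of the maximum of $e^{p\Xi}$ over a unit square. For sufficiently small $\epsilon'>0$ we therefore obtain
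\begin{equation}
\langle(I_0^+I_0^-)^p\rangle\le C\big\langle\max_{x,x'}e^{p\Xi+\epsilon'(x+x')}\big\rangle
\le C\sum_{\rm squares}\big\langle\max_{\rm square}e^{p\Xi+\epsilon'(x+x')}\big\rangle\le C\;.
\end{equation}
This justifies Eq.~(\ref{H}).

The process $Z_0$ has mean exactly $-v/2$, so the tail, convergence and moment estimates above apply to it on the whole half-line. For $\nu\le1$, subadditivity of the $\nu$-th power gives $Q(0)-Q(d)\le Ce^{\Omega}$, with $\Omega$ now defined by $Z_0$. For $\nu>1$, convexity gives $Q(0)-Q(d)\le Ce^{\Omega}[\int_0^\infty dx\,e^{Z_0/\nu}]^{\nu-1}$. In both cases a moment of order greater than one is bounded. Thus $M_\nu$ is finite and Eq.~(\ref{HM}) holds.

\end{document}
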